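\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The rank of modular lattices with long shadows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N>1$ be odd and square-free, or let $N=2$ or $6$. We prove that the rank of a strongly $N$-modular lattice without vectors of norm $1$ is at most an explicit constant times the defect $m$ of its shadow. Linear growth is best possible. This answers the modular version of a question of Elkies, for every $m$, at nine of the ten levels where Nebe treated $m\le 1$, and at all other odd square-free levels. The tenth level, $14$, remains open.
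\end{abstract}

\maketitle

\section{Introduction}

The shadow of a positive definite integral lattice $L$, and its minimum, are
\[
S(L)=\{s\in L\otimes\mathbb{R}:\ 2s\cdot x\equiv |x|^2 \ (\mathrm{mod}\ 2)\ \text{for all } x\in L\},\qquad
\mu(L)=\min_{s\in S(L)}|s|^2 .
\]
If $L$ is unimodular of rank $n$, then $\mu(L)=n/4-2m$ for an integer $m$. In 1995, Elkies \cite{E1,E2} proved that $m\geq0$, that $m=0$ only for $\Z^n$, and that a lattice with $m=1$ and no vector of norm $1$ has rank at most $23$. He asked whether there is such a bound for every $m$.

The same question arises at higher level. Let $N$ be square-free, and let $\sigma_0(N)$ and $\sigma_1(N)$ be the number and the sum of its divisors. The partial duals of an integral lattice $L$ with $NL^*\subset L$ are
\[
L_d=\sqrt d\,\bigl(L^*\cap d^{-1}L\bigr),\qquad d\mid N .
\]
Following Quebbemann \cite{Q}, one calls $L$ \emph{strongly $N$-modular} if $L_d\cong L$ for all $d\mid N$. The role of $\Z$ is now played by $C_N=\perp_{d\mid N}\sqrt d\,\Z$. If $L$ is strongly $N$-modular of rank $\sigma_0(N)k$, its \emph{defect} $m$ is defined by
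\begin{equation}\label{defect}
\mu(L)=\begin{cases}
\dfrac1N\Bigl(\dfrac{k\,\sigma_1(N)}{4}-2m\Bigr),&\text{if $N$ is odd;}\\[2ex]
\dfrac1N\Bigl(\dfrac{k\,\sigma_1(N/2)}{2}-m\Bigr),&\text{if $N$ is even.}
\end{cases}
\end{equation}
Nebe \cite{N1} studied the lattices rationally equivalent to $C_N^k$ at the ten levels
\[
N\in\{1,2,3,5,6,7,11,14,15,23\}.
\]
There $m$ is a non-negative integer. She showed that $m=0$ characterizes $C_N^k$, and she classified the lattices with $m=1$. For larger $m$ it remained to decide whether the rank is bounded once the summands $C_N$ are removed; see her survey \cite{N2}. We prove the following.

\begin{theorem}\label{main1}
Let $N>1$ be odd and square-free, or let $N\in\{2,6\}$. Let $L$ be a strongly $N$-modular lattice of defect $m$. Then $L$ is the orthogonal sum of copies of $C_N$ and a lattice $L'$ of rank $\sigma_0(N)k'$, where
\[
k'\le\begin{cases}
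36\,m/\sigma_1(N),&\text{if $N$ is odd;}\\
21\,m,&\text{if $N=2$;}\\
93\,m/4,&\text{if $N=6$.}
\end{cases}
\]
If $L'$ is indecomposable, these bounds improve to $24m/\sigma_1(N)$, $14m$ and $31m/2$.
\end{theorem}

No assumption on the rational class of $L$ is needed. The order of growth cannot be improved. Indeed, the shorter Leech lattice $O_{23}$ has $\mu(O_{23})=15/4$ by \cite{E2}. So $O_{23}\otimes C_N$ is a strongly $N$-modular lattice without vectors of norm $1$ which has $k=23$, and its defect is $\sigma_1(N)$ for odd $N$ and $4\sigma_1(N/2)$ for even $N$. Both $k$ and $m$ are additive in orthogonal sums. In particular, the number $36$ in the theorem cannot be replaced by anything smaller than $23$.

The summands of a modular lattice need not be modular, and we deduce Theorem~\ref{main1} from a statement that does not assume modularity. Let $N'$ be the odd part of $N$. For an integral lattice $L$ of rank $n$ with $NL^*\subset L$, put
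\begin{equation}\label{delta}
\delta(L)=n-\frac{4N'}{\sigma_1(N')}\sum_{d\mid N}\mu(L_d).
\end{equation}

\begin{theorem}\label{main2}
Let $N$ be as in Theorem~\ref{main1}. Put $c_N=3$ for odd $N$, $c_2=7$ and $c_6=31$. If $L$ is an indecomposable integral lattice of rank $n$ with $NL^*\subset L$, then
\[
2\lfloor n/2\rfloor\le c_N\,\delta(L).
\]
\end{theorem}

Earlier work on long shadows starts from the fact that $\mu(L)$ is the order of the theta series of $L$ at a cusp. At the ten levels above, Rains and Sloane \cite{RS} wrote this series as a polynomial in two explicit modular forms, and Nebe's results rest on their formula. For $m\le1$ it determines the theta series of a lattice without vectors of norm $1$, but for larger $m$ it leaves free parameters. At level one, Gaulter \cite{G1,G2} obtained bounds for $m=2$ and $3$, and Nebe and Venkov \cite{NV} found the sharp bound for $m=2$ and minimum at least $3$. Nebe and Schindelar \cite{NS} studied the strongly modular lattices whose minimum is as large as their shadow allows. For $N>1$ we know of no earlier bound, without a hypothesis on the minimum, for any $m\ge2$.

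Our proof uses the theta function of $L$ in $n$ elliptic variables. We show that a long shadow forces its divisor to have a point of multiplicity close to $n$. By a recent theorem of Kr\"amer, Meng, Popa and Schreieder \cite{KMPS}, this is impossible when $L$ is indecomposable. That theorem, stated as Theorem~\ref{clifford} below, is the one deep result we quote. For odd $N$ the point is a canonical point of order two, and its multiplicity is bounded by the valence formula, applied to a Taylor coefficient in the manner of Eichler and Zagier \cite{EZ}.

Even levels need a further argument, because a shadow sees only half of the lattice. For example, the summand $\sqrt2\,\Z$ of $C_2$ contributes nothing to $\mu(C_2)$. The shadows of $L$ and $L_2$ provide two points far from $L$, and one must show that their squared distances from $L$ nearly add up at their sum. We restrict the theta function to the line through a shortest shadow vector, and prove that almost all zeros of the resulting Jacobi form lie on prescribed torsion sections. This works for $N=2$ and $6$. It does not cover $N=14$ or the other even levels, and we do not claim that our constants are optimal.

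Sections~\ref{shadows} and~\ref{cusps} describe the shadows of the partial duals and the expansions of the theta function at the cusps. The point of high multiplicity is found in Section~\ref{odd} for odd levels and in Section~\ref{even} for the levels $2$ and $6$. Both theorems are proved in Section~\ref{rank}.

\section{The shadows of the partial duals}\label{shadows}

From now on $N$ is square-free, and $L$ is an integral lattice of rank $n$ with $NL^*\subset L$ in a Euclidean space $V$ of dimension $n$. For $d\mid N$ put
\[
M_d=L^*\cap d^{-1}L,\qquad \Lambda_d=M_d^*=L+dL^* .
\]
Thus $L_d=\sqrt d\,M_d$ and $L_d^*=\Lambda_d/\sqrt d$. The lattice $L_d$ is integral, $NL_d^*\subset L_d$, and $(L_d)_d=L$. If $N$ is even, then $M_2=\Lambda_{N'}$. We write $D(z,K)$ for the squared distance from a point $z\in V$ to a set $K\subset V$.

\begin{lemma}\label{su}
\begin{enumerate}
\item The set $S(L)\cap\frac12L$ is not empty. For any $s$ in it and any odd $d\mid N$, we have $\sqrt d\,S(L_d)=s+\Lambda_d$.
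\item Let $N$ be even. There is $u\in\frac12L$, unique modulo $L$, such that
\begin{equation}\label{udef}
2u\cdot y\equiv N|y|^2\pmod 2\qquad\text{for all }y\in L^*.
\end{equation}
It lies in $M_2$, and $\sqrt d\,S(L_d)=u+\Lambda_d$ for any even $d\mid N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By definition,
\begin{equation}\label{shd}
\sqrt d\,S(L_d)=\{p\in V:\ 2p\cdot w\equiv d|w|^2\ (\mathrm{mod}\ 2)\text{ for all }w\in M_d\},
\end{equation}
and this is a coset of $\Lambda_d$.

(1) Take $s_1\in S(L)$. For $y\in L^*$ we have $Ny\in L$ and $N|y|^2\in\Z$, so $2s_1\cdot Ny$ is an integer, which is even if $N$ is even. Hence $2N's_1\in L$, and $N's_1\in S(L)\cap\frac12L$. Now let $s$ be any element of this set and let $w\in M_d$. The integers $2s\cdot w$ and $d|w|^2$ satisfy $d(2s\cdot w)\equiv|dw|^2=d(d|w|^2)\pmod2$. Since $d$ is odd, $s$ belongs to \eqref{shd}.

(2) The map $y\mapsto N|y|^2\bmod 2$ is a homomorphism on $L^*$ which vanishes on $L$. This gives $u$ and shows that $u\in L^*$. If $d$ is even, then $N/d$ is odd, so $u$ belongs to \eqref{shd}.
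\end{proof}

We keep the letters $s$ and $u$ for such vectors. For a function $F$ on the divisors $d$ of $N'$, define the weighted mean
\[
\langle F(d)\rangle=\sum_{d\mid N'}\frac{N'}{d\,\sigma_1(N')}F(d).
\]
Put $A=\langle D(s,\Lambda_d)\rangle$. Put $B=\langle D(u,\Lambda_{2d})\rangle$ if $N$ is even, and $B=0$ if $N$ is odd. By Lemma~\ref{su}, the number $\delta=\delta(L)$ satisfies
\begin{equation}\label{AB}
n-\delta=4A+2B .
\end{equation}

\section{The theta function at the cusps}\label{cusps}

For $z\in V\otimes\C$ and $\tau$ in the upper half-plane $\HH$, let
\[
\theta_L(z,\tau)=\sum_{x\in L}e^{\pi i\tau|x|^2+2\pi i x\cdot z},
\]
where the inner product is extended bilinearly. For a function $F(z,\tau)$ and $\gamma=\left(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$, write
\begin{align*}
(F|\gamma)(z,\tau)&=(c\tau+e)^{-n/2}\exp\Bigl(-\frac{\pi i c\,z\cdot z}{c\tau+e}\Bigr)F\Bigl(\frac z{c\tau+e},\gamma\tau\Bigr),\\
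\|F\|(z,\tau)&=(\im\tau)^{n/4}\exp\Bigl(-\frac{\pi|\im z|^2}{\im\tau}\Bigr)|F(z,\tau)| .
\end{align*}
The choice of square root will not matter. One has $\|F|\gamma\|(z,\tau)=\|F\|(z/(c\tau+e),\gamma\tau)$. In a basis of $L$ with Gram matrix $Q$, the function $\theta_L$ is Riemann's theta function with period matrix $\tau Q$. By its classical transformation laws \cite[Chapter~II]{M}, $\|\theta_L\|$ is invariant under translation of $z$ by $\tau L+L^*$, and $\|\theta_L|\gamma\|=\|\theta_L\|$ for $\gamma\in\Gamma(2N)$.

\begin{lemma}\label{expansion}
Let $c>0$ and $d=\gcd(c,N)$. Put
\[
K_\gamma=\begin{cases}
s+\Lambda_d,&\text{if $ac$ is odd;}\\
u+\Lambda_d,&\text{if $N$ is even and $c\equiv2\pmod4$;}\\
\Lambda_d,&\text{otherwise.}
\end{cases}
\]
Then
\[
(\theta_L|\gamma)(z,\tau)=\sum_{p\in K_\gamma}\epsilon(p)\exp\bigl(\pi i\tau|p|^2+2\pi i p\cdot z\bigr),
\]
where $|\epsilon(p)|$ is a non-zero constant. Suppose that $N$ is even and $(a,c)=(1,N)$, or that $N=6$ and $(a,c)=(3,2)$. Then $\epsilon(p)$ depends only on $|p|^2$.
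\end{lemma}

\begin{proof}
For $p\in\frac12L^*$, let $G(p)$ be the mean of $\exp\bigl(\pi i(a|x|^2-2p\cdot x)/c\bigr)$ over $x\in L/2cL$. Fourier inversion gives
\[
\exp(\pi i a|x|^2/c)=\sum_{p\in\frac12L^*/cL^*}G(p)\exp(2\pi i\,p\cdot x/c),\qquad x\in L .
\]
Write $\gamma\tau=a/c-1/(c(c\tau+e))$, insert this identity, and apply Poisson summation over $L$. The result is an expansion of the stated shape, summed over $p\in\frac12L^*$, in which $\epsilon(p)$ is a non-zero constant times $G(p)\exp(\pi i e|p|^2/c)$.

For $w\in M_d$, the substitution $x\mapsto x+cw$ multiplies $G(p)$ by $\exp\bigl(\pi i(ac|w|^2-2p\cdot w)\bigr)$. So $G(p)=0$ unless
\[
2p\cdot w\equiv (ac/d)\,d|w|^2\pmod2\qquad\text{for all }w\in M_d .
\]
The integer $ac/d$ is odd exactly in the first two cases of the definition of $K_\gamma$. By \eqref{shd} and Lemma~\ref{su}, $G$ is supported on $K_\gamma$. Next, for $x_0\in L$ and $y\in L^*$ we have
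\begin{equation}\label{gauss}
G(p+cy)=G(p),\qquad G(p+ax_0)=\exp(-\pi i\Delta/c)\,G(p),
\end{equation}
where $\Delta=a|x_0|^2+2p\cdot x_0\in\Z$. The second formula comes from the substitution $x\mapsto x+x_0$. Since $aL+cL^*=\Lambda_d$, the modulus $|G|$ is constant on $K_\gamma$. It is not zero, by the inversion formula.

In the two special cases, $ac=N$, $c=d$ and $2c\mid a^2-1$. We claim that $G(p)\exp(\pi ia|p|^2/c)$ is constant on $K_\gamma=u+\Lambda_d$. By \eqref{gauss}, translation by $ax_0$ multiplies it by $\exp(\pi i(a^2-1)\Delta/c)=1$. Translation by $cy$ multiplies it by $\exp\bigl(\pi i(2ap\cdot y+N|y|^2)\bigr)$. This is also $1$, by \eqref{udef} and because $ap\in u+L$. The last assertion follows.
\end{proof}

Put $\Gamma=\Gamma(12N)$. Fix representatives $\gamma$ of $\Gamma\backslash\mathrm{SL}_2(\Z)$ with $c>0$, and let $\E$ denote the mean over them. The column $(a,c)$ is equidistributed among the primitive pairs modulo $12N$. Hence $c$ is even for a proportion $1/3$ of the representatives, and $c\equiv2\pmod4$ for a proportion $1/6$. Independently of $(a,c)$ modulo $4$, we have $\gcd(c,N')=d$ for a proportion $N'/(d\,\sigma_1(N'))$. These are the weights in $\langle\,\cdot\,\rangle$.

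We use the valence formula in the following form.

\begin{lemma}\label{valence}
Let $\kappa$ be real, and let $h\not\equiv0$ be a holomorphic function on $\HH$ such that $(\im\tau)^{\kappa/2}|h(\tau)|$ is $\Gamma$-invariant. Suppose that for each representative $\gamma$,
\[
(c\tau+e)^{-\kappa}h(\gamma\tau)=O\bigl(\exp(-\pi\rho_\gamma\im\tau)\bigr)\qquad\text{as }\im\tau\to\infty .
\]
Then $\E\rho_\gamma\le\kappa/6$.
\end{lemma}

\begin{proof}
The product of the functions $(c\tau+e)^{-\kappa}h(\gamma\tau)\,\eta(\tau)^{-2\kappa}$ over all representatives is holomorphic, and its modulus is invariant under $\mathrm{SL}_2(\Z)$. If $\E\rho_\gamma>\kappa/6$, it tends to $0$ at the cusp. It then vanishes by the maximum principle, which is a contradiction.
\end{proof}

\begin{proposition}\label{multi}
Let $x\in\frac12L$ and $y\in\frac12L^*$. For every $\tau\in\HH$,
\[
\mult_{\tau x+y}\theta_L(\,\cdot\,,\tau)\ \ge\ 6\,\E D(ax+cy,K_\gamma)-\frac n2 .
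\]
\end{proposition}

\begin{proof}
Put $F(z,\tau)=\exp(\pi i\tau|x|^2+2\pi ix\cdot z)\,\theta_L(z+\tau x+y,\tau)$, so that
\[
\|F\|(z,\tau)=\|\theta_L\|(z+\tau x+y,\tau).
\]
Define $F_\gamma$ in the same way from $\theta_L|\gamma$ and the pair $(x',y')=(ax+cy,\,bx+ey)$. Since $(c\tau+e)(\gamma\tau\cdot x+y)=\tau x'+y'$, we have $\|F|\gamma\|=\|F_\gamma\|$. So $F|\gamma$ is a constant multiple of $F_\gamma$, and $\|F|\gamma\|=\|F\|$ if $\gamma\in\Gamma$.

Expand $F$ in powers of $z$. Let $h(\tau)\not\equiv0$ be the coefficient of a monomial of the least degree $j$ that occurs. Put $\kappa=n/2+j$. By the minimality of $j$, the coefficient of the same monomial in $F|\gamma$ is $(c\tau+e)^{-\kappa}h(\gamma\tau)$. In particular, $(\im\tau)^{\kappa/2}|h|$ is $\Gamma$-invariant. By Lemma~\ref{expansion}, $F_\gamma$ is a series in the functions
\[
\exp\bigl(\pi i\tau|p+x'|^2+2\pi i(p+x')\cdot z\bigr),\qquad p\in K_\gamma=-K_\gamma,
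\]
with bounded coefficients. Lemma~\ref{valence} therefore applies with $\rho_\gamma=D(x',K_\gamma)$, and gives $j\ge6\,\E\rho_\gamma-n/2$. For every $\tau$, the multiplicity in question is at least $j$.
\end{proof}

\section{Odd levels}\label{odd}

\begin{proposition}\label{oddmult}
Let $N$ be odd. For every $\tau$, the function $\theta_L(\,\cdot\,,\tau)$ has multiplicity at least $n-\frac32\delta$ at the point $(\tau+1)s$.
\end{proposition}

\begin{proof}
Take $x=y=s$ in Proposition~\ref{multi}, and let $d=\gcd(c,N)$. If $ac$ is odd, then $(a+c)s\in L$ and $K_\gamma=s+\Lambda_d$. Otherwise $a+c$ is odd and $K_\gamma=\Lambda_d$. In both cases $D(ax+cy,K_\gamma)=D(s,\Lambda_d)$. The mean of this quantity is $A$, which equals $(n-\delta)/4$ by \eqref{AB}.
\end{proof}

\section{Jacobi forms and the levels $2$ and $6$}\label{even}

For $v\in L$, consider the Jacobi form $\phi(\zeta,\tau)=\theta_L(\zeta v,\tau)$, where $\zeta\in\C$. We say that it has weight $n/2$ and degree $|v|^2$. Define $\phi|\gamma$ and $\|\phi\|$ by restricting $\theta_L|\gamma$ and $\|\theta_L\|$ to $z=\zeta v$. For $c>0$, collect terms in Lemma~\ref{expansion} to write
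\[
(\phi|\gamma)(\zeta,\tau)=\sum_{\nu,\rho} C(\nu,\rho)\exp(\pi i\nu\tau+2\pi i\rho\zeta).
\]
For real $t$ put
\[
o_\gamma(\phi,t)=\min\{\nu+2\rho t+|v|^2t^2:\ C(\nu,\rho)\ne0\}.
\]
Up to normalization, this is the order function of Gritsenko, Skoruppa and Zagier \cite{GSZ}. Each number in this set has the form $|p+tv|^2$ with $p\in K_\gamma$. Hence $o_\gamma(\phi,t)$ is continuous in $t$, and
\begin{equation}\label{oD}
o_\gamma(\phi,t)\ge D(tv,K_\gamma).
\end{equation}
Equality holds when no terms cancel. This is so in the two special cases of Lemma~\ref{expansion}, and also when $n=1$ and $v\neq0$.

For $t$ outside a discrete set, the minimum is attained by a single pair $(\nu,\rho)$. The corresponding term then dominates the series when $\im\zeta=t\im\tau$ and $\im\tau\to\infty$, uniformly in the real parts. Since $\|\phi|\gamma\|$ is even in $\zeta$ and has period $\tau$, it follows that $o_\gamma(\phi,t)$ is even in $t$ and has period $1$.

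Now let $f=\prod\phi_i^{m_i}$ be a product of such forms, attached to possibly different lattices of the kind fixed in Section~\ref{shadows}, with $m_i\in\Z$. Define $f|\gamma$ and $\|f\|$ multiplicatively. Define the weight, the degree and $o_\gamma(f,t)$ additively.

\begin{lemma}\label{order}
Suppose that $f$ is holomorphic on $\C\times\HH$, of weight $\kappa$ and degree $r$.
\begin{enumerate}
\item For $0\le t\le1$ we have $o_\gamma(f,t)\ge o_\gamma(f,0)-r\,t(1-t)$.
\item If $\alpha,\beta\in\frac16\Z$ and $f(\alpha\tau+\beta,\tau)\not\equiv0$, then $12\,\E\, o_\gamma(f,a\alpha+c\beta)\le2\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f|\gamma$ is holomorphic and has a real period in each variable. So it has an absolutely convergent expansion $\sum C(\nu,\rho)\exp(\pi i\nu\tau+2\pi i\rho\zeta)$. For $t$ outside a discrete set, every factor $\phi_i|\gamma$ has a dominant term on $\im\zeta=t\im\tau$. Hence $f|\gamma$ is asymptotic there to a single exponential, uniformly in the real parts. Integrating over $\re\tau$ and $\re\zeta$, we find
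\[
o_\gamma(f,t)-rt^2=\min\{\nu+2\rho t:\ C(\nu,\rho)\neq0\}
\]
for these $t$. By continuity, $o_\gamma(f,t)-rt^2$ is concave on $\mathbb R$, and it is at most $\nu+2\rho t$ for all $t$ whenever $C(\nu,\rho)\ne0$. Concavity and the equality $o_\gamma(f,1)=o_\gamma(f,0)$ give (1).

For (2), put $h(\tau)=\exp(\pi ir\alpha^2\tau)f(\alpha\tau+\beta,\tau)$. Then $(\im\tau)^{\kappa/2}|h(\tau)|=\|f\|(\alpha\tau+\beta,\tau)$ is $\Gamma$-invariant. Its value at $\gamma\tau$ is $\|f|\gamma\|(t\tau+b\alpha+e\beta,\tau)$, where $t=a\alpha+c\beta$. By absolute convergence, this is
\[
O\bigl((\im\tau)^{\kappa/2}\exp(-\pi\, o_\gamma(f,t)\im\tau)\bigr).
\]
Now apply Lemma~\ref{valence}.
\end{proof}

The next proposition is the main step. It says that $s$ and $u$ behave as if they lay in orthogonal summands of $L$, up to an error proportional to $\delta$.

\begin{proposition}\label{additive}
Let $N\in\{2,6\}$, and put $\lambda_2=1/2$ and $\lambda_6=7/2$. Let $s$ be a shortest vector of $S(L)\cap\frac12L$. Then
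\[
\langle D(s+u,\Lambda_{2d})\rangle\ \ge\ A+B-\lambda_N\,\delta .
\]
\end{proposition}

\begin{proof}
The set $S(L)\cap\frac12L$ is a coset of $M_2=\Lambda_{N'}$. So $v=2s\in L$ satisfies
\begin{equation}\label{short}
|v|^2=4D(s,\Lambda_{N'}).
\end{equation}
Let $\phi(\zeta,\tau)=\theta_L(\zeta v,\tau)$. Call $\gamma$ \emph{mixed} if $c\equiv2\pmod4$. Throughout the proof $d$ denotes $\gcd(c,N')$. For real $t$, put $t'=t+\frac12$ if $ac$ is odd, and $t'=t$ otherwise. Since $\Lambda_{2d}\subset\Lambda_d$, inequality \eqref{oD} gives
\begin{equation}\label{known}
\begin{aligned}
o_\gamma(\phi,t)&\ge D(t'v,\Lambda_d),&&\text{if $\gamma$ is not mixed;}\\
o_\gamma(\phi,0)&\ge D(u,\Lambda_{2d}),&&\text{if $\gamma$ is mixed.}
\end{aligned}
\end{equation}
The special matrices of Lemma~\ref{expansion} are mixed, and there is one for each $d\mid N'$. For them,
\begin{equation}\label{exact}
o_\gamma(\phi,\tfrac12)=D(s+u,\Lambda_{2d}).
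\end{equation}

Let $\vartheta=\theta_{\Z}$ be Jacobi's theta function. It has weight $\frac12$ and degree $1$, and $o_\gamma(\vartheta,t)=D(t',\Z)$. Its zeros are simple, and they are the translates by $\Z\tau+\Z$ of the section
\[
P:\quad \zeta=\frac\tau2+\frac12 .
\]
Let $j$ be the order of vanishing of $\phi$ along $P$. For $(\alpha,\beta)=(\frac12,\frac12)$ and $t=a\alpha+c\beta$, we have $t'\equiv\frac12\pmod 1$ for every $\gamma$.

\smallskip
\emph{The case $N=2$.} The quotient $f=\phi/\vartheta^j$ is holomorphic and does not vanish identically on $P$. By \eqref{short}, its degree is $r=4A-j$. By \eqref{AB}, twice its weight is
\[
n-j=\delta+2B+r .
\]
Let $t'\equiv\frac12$. If $\gamma$ is not mixed, \eqref{known} gives $o_\gamma(f,t)\ge A-j/4=r/4$. If $\gamma$ is mixed, \eqref{known} and Lemma~\ref{order}(1) give $o_\gamma(f,t)\ge B-r/4$. One sixth of the representatives are mixed. Hence Lemma~\ref{order}(2), applied at $P$, gives
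\[
10\cdot\frac r4+2\Bigl(B-\frac r4\Bigr)\le\delta+2B+r .
\]
This says that $r\le\delta$. Now \eqref{exact} yields
\[
D(s+u,\Lambda_2)=\frac j4+o_\gamma(f,\tfrac12)\ge\frac j4+B-\frac r4=A+B-\frac r2\ge A+B-\frac\delta2 .
\]

\smallskip
\emph{The case $N=6$.} Write $A_d=D(s,\Lambda_d)$ and $B_d=D(u,\Lambda_{2d})$ for $d=1,3$. These two values of $d$ have weights $\frac34$ and $\frac14$, so $4A=3A_1+A_3$.

The function $\vartheta(3\zeta,3\tau)$ is the form attached to the lattice $\sqrt3\,\Z$ and the vector $\sqrt3$. Its order function is $3D(t',\Z)$ if $d=3$, and $\frac13D(3t',\Z)$ if $d=1$. The quotient
\[
g(\zeta,\tau)=\vartheta(3\zeta,3\tau)/\vartheta(\zeta,\tau)
\]
is holomorphic, of weight $0$ and degree $2$. Its zeros are simple, and they are the translates of the two sections
\[
P_\pm:\quad\zeta=\frac\tau2\pm\frac16 .
\]
Since $\phi$ is even, it vanishes to the same order $l$ along both. Put $f=\phi/(\vartheta^jg^l)$. Then $f$ is holomorphic, and it does not vanish identically on $P$ or on $P_+$. Let
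\[
r=4A_3-j-2l,\qquad w=A_1-\frac j4+\frac l6 .
\]
By \eqref{short}, $r$ is the degree of $f$. By \eqref{AB}, twice its weight is
\begin{equation}\label{weight6}
n-j=\delta+2B+3A_1+A_3-j=\delta+2B+\frac r4+3w .
\end{equation}

For $(\alpha,\beta)=(\frac12,\frac16)$ and $t=a\alpha+c\beta$, we have $t'\equiv\frac12$ if $d=3$, and $t'\equiv\pm\frac16$ if $d=1$. Also $3L^*\subset\Lambda_3$, so
\[
D(v/6,\Lambda_1)=\tfrac19D(s,3L^*)\ge\tfrac19A_3 .
\]
Combining this with \eqref{known} and Lemma~\ref{order}(1), we obtain the following table. The first two columns of values are exact. The last three are lower bounds.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cc|cc|c}
 & & &\multicolumn{2}{c|}{\gamma\text{ not mixed}}&\gamma\text{ mixed}\\
(d,\,t')&o_\gamma(\vartheta,t)&o_\gamma(g,t)&o_\gamma(\phi,t)&o_\gamma(f,t)&o_\gamma(f,t)\\ \hline
(3,\,1/2)&1/4&1/2&A_3&r/4&B_3-r/4\\
(1,\,1/2)&1/4&-1/6&A_1&w&B_1-r/4\\
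(1,\,\pm1/6)&1/36&1/18&A_3/9&r/36&B_1-5r/36
\end{array}
\]
Apply Lemma~\ref{order}(2) at $P$, using the first two rows, and at $P_+$, using the first and third rows. We get
\[
10\Bigl(\frac r{16}+\frac{3w}4\Bigr)+2\Bigl(B-\frac r4\Bigr)\le n-j,\qquad
10\cdot\frac r{12}+2\Bigl(B-\frac r6\Bigr)\le n-j .
\]
By \eqref{weight6}, these inequalities read
\[
\frac92w-\frac r8\le\delta,\qquad \frac r4-3w\le\delta .
\]
Twice the first plus three times the second gives $r\le10\delta$. The first then gives $w\le\delta/2$.

Finally, \eqref{exact} and the last column of the table yield
\begin{align*}
D(s+u,\Lambda_6)&\ge\frac j4+\frac l2+B_3-\frac r4=A_3+B_3-\frac r2,\\
D(s+u,\Lambda_2)&\ge\frac j4-\frac l6+B_1-\frac r4=A_1+B_1-w-\frac r4 .
\end{align*}
The weighted mean of the right-hand sides is $A+B-\frac5{16}r-\frac34w$. This is at least $A+B-\frac72\delta$.
\end{proof}

\begin{proposition}\label{evenmult}
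Let $N\in\{2,6\}$. Let $s$ be a shortest vector of $S(L)\cap\frac12L$, and let $u$ be a shortest solution of \eqref{udef}. For every $\tau$, the function $\theta_L(\,\cdot\,,\tau)$ has multiplicity at least $n-\frac12c_N\delta$ at the point $\tau(s+u)+s+u/2$.
\end{proposition}

\begin{proof}
We first apply Proposition~\ref{additive} to the partial dual $\widetilde L=L_2$, whose data we mark with a tilde. We have $\widetilde L=\sqrt2\,\Lambda_{N'}$ and $\widetilde L^*=\Lambda_2/\sqrt2$. Hence, for $d\mid N'$,
\[
\widetilde\Lambda_d=\Lambda_{2d}/\sqrt2,\qquad\widetilde\Lambda_{2d}=\sqrt2\,\Lambda_d .
\]
By Lemma~\ref{su}(2), the vector $\tilde s=u/\sqrt2$ lies in $S(\widetilde L)\cap\frac12\widetilde L$. This set is a coset of $\widetilde\Lambda_{N'}=L/\sqrt2$, so $\tilde s$ is a shortest vector in it. Since $\Lambda_2\subset M_{N'}$, Lemma~\ref{su}(1) and \eqref{shd} show that $\tilde u=\sqrt2\,s$ satisfies \eqref{udef} for $\widetilde L$. It follows that $\widetilde A=B/2$ and $\widetilde B=2A$, and so $\tilde\delta=\delta$ by \eqref{AB}. Proposition~\ref{additive} for $\widetilde L$ now says that
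\begin{equation}\label{dual}
2\,\langle D(s+u/2,\Lambda_d)\rangle\ge2A+\frac B2-\lambda_N\delta .
\end{equation}

Take $x=s+u\in\frac12L$ and $y=s+u/2\in\frac12L^*$ in Proposition~\ref{multi}. Then
\[
ax+cy=(a+c)s+(a+c/2)u .
\]
Let $d=\gcd(c,N')$. If $c$ is even, then $a$ is odd. Whether or not $4\mid c$, the definition of $K_\gamma$ gives $D(ax+cy,K_\gamma)=D(s+u,\Lambda_{2d})$. If $c$ is odd, we use $u\in\Lambda_{N'}\subset\Lambda_d$. For either parity of $a$, we get $D(ax+cy,K_\gamma)=D(s+u/2,\Lambda_d)$. By Proposition~\ref{additive}, \eqref{dual} and \eqref{AB},
\begin{align*}
\E D(ax+cy,K_\gamma)&=\tfrac13\langle D(s+u,\Lambda_{2d})\rangle+\tfrac23\langle D(s+u/2,\Lambda_d)\rangle\\
&\ge A+\frac B2-\frac23\lambda_N\delta=\frac{n-\delta}4-\frac23\lambda_N\delta .
\end{align*}
So the multiplicity is at least $n-\frac12(3+8\lambda_N)\delta$, and $3+8\lambda_N=c_N$.
\end{proof}

\section{Theta divisors and the bound on the rank}\label{rank}

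A principally polarized abelian variety is called indecomposable if it is not a product of two such varieties of positive dimension. The following bound was conjectured by Casalaina-Martin \cite{CM} and Grushevsky \cite{Gr}. Musta\c t\u a and Popa \cite{MP} proved it for theta divisors with isolated singularities. The general case is from the preprint \cite{KMPS}.

\begin{theorem}[Kr\"amer--Meng--Popa--Schreieder]\label{clifford}
Let $(X,\Theta)$ be an indecomposable principally polarized complex abelian variety of dimension $n$. Then every point of $\Theta$ has multiplicity at most $(n+1)/2$.
\end{theorem}

The torus $X_\tau=(V\otimes\C)/(\tau L+L^*)$ is principally polarized by the Hermitian form $z\cdot\overline{z'}/\im\tau$. The divisor of $\theta_L(\,\cdot\,,\tau)$ is a theta divisor on it.

\begin{lemma}\label{indec}
If $L$ is indecomposable and $\tau$ is transcendental, then $X_\tau$ is indecomposable.
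\end{lemma}

\begin{proof}
A decomposition of $X_\tau$ gives a $\C$-linear orthogonal projector $\Pi\neq0,1$ which preserves $\tau L+L^*$. Put $V_\Q=L\otimes\Q$. Then $\Pi$ preserves $\tau V_\Q+V_\Q$, so $\Pi=\tau\Pi_1+\Pi_0$ with $\Pi_0,\Pi_1\in\mathrm{End}(V_\Q)$. For $x\in V_\Q$, the vector $\Pi(\tau x)=\tau^2\Pi_1x+\tau\Pi_0x$ must also lie in $\tau V_\Q+V_\Q$. Hence $\Pi_1=0$. Thus $\Pi$ is an orthogonal projector of $V$, and it preserves $L$. This decomposes $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose a transcendental $\tau\in\HH$. By Proposition~\ref{oddmult} or Proposition~\ref{evenmult}, the theta divisor of $X_\tau$ has a point of multiplicity at least $n-\frac12c_N\delta$. By Lemma~\ref{indec} and Theorem~\ref{clifford}, this multiplicity is at most $\lfloor(n+1)/2\rfloor$. Therefore $\frac12c_N\delta\ge\lfloor n/2\rfloor$.
\end{proof}

\begin{corollary}\label{cor}
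Let $N$ be as in Theorem~\ref{main1}, and let $L$ be an integral lattice with $NL^*\subset L$. Then $L=L''\perp L'$, where $L''$ has an orthogonal basis, $L'$ has no orthogonal summand of rank one, and
\[
\operatorname{rank}L'\le\tfrac32\,c_N\,\delta(L).
\]
In particular $\delta(L)\ge0$, with equality if and only if $L$ has an orthogonal basis.
\end{corollary}

\begin{proof}
Partial duals commute with orthogonal sums, and $\mu$ is additive. So $\delta$ is additive. A summand of rank one is $\sqrt q\,\Z$ with $q\mid N$. Its partial duals are the lattices $\sqrt{d}\,\Z$ with $d\mid N$, each occurring once. We have $\mu(\sqrt d\,\Z)=1/(4d)$ for odd $d$, and $\mu(\sqrt d\,\Z)=0$ for even $d$. Hence $\delta(\sqrt q\,\Z)=0$. Now apply Theorem~\ref{main2} to each indecomposable summand of rank $n\ge2$, and use $2\lfloor n/2\rfloor\ge2n/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
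Write $L=L''\perp L'$ as in Corollary~\ref{cor}. The decomposition of a lattice into indecomposable summands is unique \cite{K}. Partial duality is an involution, so it preserves indecomposability. Therefore $L''$ and $L'$ are strongly $N$-modular. The partial dualities permute the lattices $\sqrt q\,\Z$, $q\mid N$, transitively. So these lattices occur equally often in $L''$, and $L''$ is a sum of copies of $C_N$.

Since $\mu(L_d)=\mu(L)$ for all $d\mid N$, formulas \eqref{defect} and \eqref{delta} give
\[
\delta(L')=\delta(L)=\begin{cases}
8\sigma_0(N)\,m/\sigma_1(N),&\text{if $N$ is odd;}\\
2\sigma_0(N)\,m/\sigma_1(N/2),&\text{if $N$ is even.}
\end{cases}
\]
The three bounds on $k'$ now follow from $\sigma_0(N)k'\le\frac32c_N\delta(L)$.

Finally, let $n'$ be the rank of $L'$. Since $L'\cong\sqrt N\,L'^*$, its Gram determinant is $N^{n'/2}$. This is an integer and $N>1$ is square-free, so $n'$ is even. If $L'$ is indecomposable, Theorem~\ref{main2} therefore gives $\sigma_0(N)k'\le c_N\delta(L)$, which is the last assertion.
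\end{proof}

There are only finitely many integral lattices of given rank and determinant, so we obtain a finiteness statement.

\begin{corollary}
Let $N$ be as in Theorem~\ref{main1}, and fix $m$. Up to isometry, there are only finitely many strongly $N$-modular lattices of defect at most $m$ without vectors of norm $1$.
\end{corollary}

\begin{remark}
The hypothesis $N\in\{2,6\}$ enters the even case only through Proposition~\ref{additive}. If its inequality holds at another even square-free level with some constant $\lambda_N$, then Theorem~\ref{main2} holds there with $c_N=3+8\lambda_N$. For $N=14$ the relevant torsion sections have order $14$. The orders at $t'=3/14$ and $5/14$ are then not determined by the shadows, and the loss in Lemma~\ref{order}(1) at the mixed cusps is too large for our inequalities to bound $r$. We have not been able to treat this case.
\end{remark}

\end{document}
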